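\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\bZ{\mathbb Z}
\def\bF{\mathbb F}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}

\title{On a problem of Cassels for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost every pair of Laurent series over a finite field satisfies the inhomogeneous Littlewood relation for all shifts at once. This solves Cassels' problem over $\bF_q[T]$. By base change we construct extremal exceptions, among them a basis of every totally real cubic function field.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|$ for the distance from a real number $x$ to the nearest integer. A problem that goes back to Cassels \cite[p.~307]{CAS}, and that was raised independently by Bugeaud \cite{BUG}, asks for real numbers $\alpha$ and $\beta$ such that
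\[
	\liminf_{|n|\to\infty}\ |n|\cdot\|n\alpha-\gamma\|\cdot\|n\beta-\delta\|=0
	\quad\text{for all }\gamma,\delta\in\bR.
\]
It was solved by Shapira \cite{SHA}. He proved that almost every pair has this property, and that so does every pair for which $1,\alpha,\beta$ is a basis of a totally real cubic field. A quantitative version of the first statement is in \cite{GV}, and a $p$-adic version in \cite{AGVY}. Linear independence of $1,\alpha,\beta$ over $\bQ$ is a necessary condition. For the question whether it is sufficient see \cite[\S 1.4]{MOS}; a negative answer has just been announced in \cite{DIS}.

One of Shapira's tools is Berend's theorem on invariant subsets of tori \cite{BER}, whose direct analogue in positive characteristic is false (see \cite{EIN}). In this note we determine what becomes of his two theorems over a function field.

Let $A=\bF_q[T]$, let $K=\bF_q(T)$, and let $K_\infty=\bF_q((1/T))$, with the absolute value for which $|T|=q$. From now on $\|x\|$ denotes the distance from $x\in K_\infty$ to $A$. We call $(\alpha,\beta)\in K_\infty^2$ a \emph{Cassels pair} if
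\[
	\liminf_{N\in A,\ |N|\to\infty}\ |N|\cdot\|N\alpha-\gamma\|\cdot\|N\beta-\delta\|=0
	\quad\text{for all }\gamma,\delta\in K_\infty.
\]

\begin{question}\label{Qexist}
Do Cassels pairs exist? Is almost every pair a Cassels pair?
\end{question}

\begin{question}\label{Qcubic}
Is $(\alpha,\beta)$ a Cassels pair whenever $1,\alpha,\beta$ are linearly independent over $K$, or at least whenever they form a basis of a cubic extension in which the place $\infty$ splits completely?
\end{question}

The case $\gamma=\delta=0$ of the relation is the Littlewood problem of Davenport and Lewis \cite{DL}. In the inhomogeneous case, Bank, Nesharim and Pedersen \cite{BNP} showed that a single series never has the corresponding property: for every $\beta$ there is a $\delta$ with $|N|\cdot\|N\beta-\delta\|\geq q^{-2}$ for all $N\neq0$. Inhomogeneous minima of lattices over $K_\infty$ are studied in \cite{SOF} and \cite{SPE}. We know of no earlier answer to either question.

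We answer Question \ref{Qexist} affirmatively, in a stronger form: for \emph{every} $\alpha\notin K$ and almost every $\beta$, the pair $(\alpha,\beta)$ is a Cassels pair (Theorem \ref{thmCassels}). The proof uses only linear algebra and Shannon entropy.

The answer to Question \ref{Qcubic} is negative, for every $q$. Theorem \ref{thmBad} gives exceptions with explicit shifts and the best possible constant, for any number of series. In the case of pairs they include a set of Hausdorff dimension $2/3$, and a basis of every cubic extension of $K$ inside $K_\infty$. For example, the series
\[
	\theta=T^{-3}+T^{-9}+T^{-27}+\cdots\in\bF_3((1/T))
\]
generates an Artin--Schreier extension in which $\infty$ splits completely, and $\alpha=\theta/T$ and $\beta=\theta^2/T^2$ satisfy
\begin{equation}\label{eqexample}
	|N|\cdot\Bigl\|N\alpha-\frac{1-\alpha}{T}\Bigr\|\cdot\Bigl\|N\beta-\frac{1-\beta}{T}\Bigr\|\geq\frac1{27}
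\end{equation}
for all nonzero $N\in\bF_3[T]$.

\section{Notation}

\subsection{Digits}
For $x\in K_\infty$ and $i\geq1$ let $x[i]$ be the coefficient of $T^{-i}$ in $x$, which we call the $i$-th \emph{digit} of $x$. Put $\fr{x}=\sum_{i\geq1}x[i]T^{-i}$. Then $\|x\|=|\fr x|$, and $\|x\|\leq q^{-n-1}$ if and only if the first $n$ digits of $x$ vanish. Let $I=\{x\in K_\infty: |x|<1\}$, and let $\mu$ be its Haar probability measure. As in \cite{DL} and \cite{BNP}, we treat approximation as a system of linear equations in digits. If $N\in A$ is monic of degree $n$, then
\begin{equation}\label{eqtriangular}
	(N\beta)[i]=\beta[n+i]+\bigl(\text{a linear form in }\beta[1],\ldots,\beta[n+i-1]\bigr),
\end{equation}
where the linear form depends only on $N$ and $i$.

A \emph{digit form} is a finite $\bF_q$-linear combination of the maps $x\mapsto x[i]$. Since $x[i]=(T^{i-1}x)[1]$, every digit form equals $x\mapsto(Fx)[1]$ for a unique $F\in A$. In particular, if $F_1,F_2,\ldots\in A$ are linearly independent over $\bF_q$, then the $(F_i\beta)[1]$ are independent and uniformly distributed random variables on $(I,\mu)$.

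\begin{lemma}\label{lemonto}
Let $V\subset A$ be an $\bF_q$-subspace of dimension $m$, and let $\lambda\colon K_\infty\to\bF_q^c$ be a surjective map whose coordinates are digit forms. The set of $\beta\in I$ for which
\[
	V\to\bF_q^c\colon W\mapsto\lambda(W\beta)
\]
is not surjective has measure at most $q^{c-m}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a nonzero linear form on $\bF_q^c$. Then $\varphi(\lambda(x))=(Fx)[1]$ for some $F\neq0$. The space $FV$ has dimension $m$, so $\varphi$ vanishes on the image with probability $q^{-m}$. There are fewer than $q^c$ choices for $\varphi$.
\end{proof}

\subsection{Continued fractions}
Fix $\alpha\in K_\infty\setminus K$. Let $Q_0=1,Q_1,\ldots$ be the denominators of its convergents, and let $0=b_0<b_1<\cdots$ be their degrees. We have
\[
	\|Q_j\alpha\|=q^{-b_{j+1}},
\]
and the differences $b_{j+1}-b_j$ are the degrees of the partial quotients (see for instance \cite{SCH}). Put $S(\alpha)=\{b_0,b_1,\ldots\}$.

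We will use the expansion of Ostrowski type attached to $\alpha$ (compare \cite{KN}). For $b_j<l\leq b_{j+1}$ put $E_l=T^{b_{j+1}-l}Q_j$. Then $\|E_l\alpha\|=q^{-l}$ and $\deg E_l<b_{j+1}$. So for every $x\in K_\infty$ there are unique $h_l(x)\in\bF_q$ with
\[
	\fr x=\sum_{l\geq1}h_l(x)\fr{E_l\alpha},
\]
and $h_l(x)$ is a linear form in the first $l$ digits of $x$. For $n\geq0$ define
\[
	G_n(x)=\sum_{l\leq n}h_l(x)E_l\in A,\qquad
	R_n(x)=\fr{x-G_n(x)\alpha}=\sum_{l>n}h_l(x)\fr{E_l\alpha}.
\]
Both maps are $\bF_q$-linear. We have $|R_n(x)|\leq q^{-n-1}$, and $R_n(x)=\fr x$ if the first $n$ digits of $x$ vanish. If $b\in S(\alpha)$, then
\begin{equation}\label{eqdegree}
	\deg G_a(x)<b\quad\text{for all }a\leq b.
\end{equation}

\section{Entropy of digit sequences}

\subsection{Conventions}
The random variables whose entropy we consider take finitely many values. We write $H(U\mid V)$ for the conditional Shannon entropy, with logarithms to the base $q$. We use the chain rule, the fact that further conditioning does not increase entropy, and the inequality
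\[
	H(U\mid V,Z)\geq H(U\mid V)-H(Z).
\]
For a sequence $X=(X_i)_{i\geq1}$ we write $X(a,b]=(X_{a+1},\ldots,X_b)$.

\subsection{Prediction at a distance}
Let $X$ and $Y$ be sequences of $\bF_q$-valued random variables on one probability space. Fix a set $S\subset\bZ_{\geq0}$, an integer $k\geq1$ and a real number $\eta>0$. We call a pair of integers $(s,t)$ with $s\geq t\geq0$ \emph{predictive} if there are random variables $Z_0,Z_1,\ldots$ with $\sup_aH(Z_a)<\infty$ such that
\[
	H\bigl(X(b+s,b+s+k]\bigm|X(0,b+s],\,Y(a,b+t],\,Z_a\bigr)\leq k-\eta
\]
for all $b\in S$ with $b\geq s$ and all $a$ with $0\leq a\leq b$.

The next proposition says that $Y$ cannot predict a nearly uniform $X$ at arbitrarily large distances. Its proof is a form of Tao's entropy decrement argument \cite{TAO}. It plays here a part similar to that of the product structure of conditional measures in the work of Einsiedler and Katok \cite{EK}.

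\begin{proposition}\label{propentropy}
Assume that $S$ has positive upper density, and that there is a constant $\kappa$ with $H(X(0,n])\geq n-\kappa$ for all $n$. Then $s-t$ is bounded on the set of predictive pairs.
\end{proposition}

\begin{proof}
For integers $M\geq1$ and $L\geq0$, and a positive multiple $n$ of $M$, put
\[
	\Phi_n(M,L)=\sum_{a=0,M,\ldots,n-M}H\bigl(Y(a,a+M]\bigm|X(0,a+M+L]\bigr).
\]
Then $0\leq\Phi_n(M,L)\leq n$. We show that each predictive pair makes this quantity drop.

Let $(s,t)$ be predictive. Put $L=s-t$ and $S'=\{b+t: b\in S,\ b\geq s\}$. For $a\geq0$ put $a^*=\max(a-t,0)$ and $Z'_a=(Z_{a^*},Y(a^*,a])$. Then $z=\sup_aH(Z'_a)$ is finite, and
\begin{equation}\label{eqpredict}
	H\bigl(X(b+L,b+L+k]\bigm|X(0,b+L],\,Y(a,b],\,Z'_a\bigr)\leq k-\eta
\end{equation}
for all $b\in S'$ and $0\leq a\leq b$.

Fix $a$ and $M$. For $a\leq i<a+M$ put
\begin{align*}
	\Delta_i&=1-H\bigl(X_{i+L+1}\bigm|X(0,i+L],\,Y(a,i],\,Z'_a\bigr)\geq0,\\
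	\Gamma_i&=H\bigl(Y_{i+1}\bigm|X(0,i+L+1],\,Y(a,i],\,Z'_a\bigr).
\end{align*}
If $b\in S'$ and $a\leq b\leq a+M-k$, then (\ref{eqpredict}) and the chain rule give $\Delta_b+\cdots+\Delta_{b+k-1}\geq\eta$. Each $\Delta_i$ occurs in at most $k$ of these sums, so
\begin{equation}\label{eqDelta}
	\sum_{i=a}^{a+M-1}\Delta_i\geq\frac\eta k\,\#\bigl(S'\cap[a,a+M)\bigr)-\eta.
\end{equation}
Now consider
\[
	H\bigl(X(a+L,a+L+M],\,Y(a,a+M]\bigm|X(0,a+L],\,Z'_a\bigr).
\]
Expanding it in the order $X_{a+L+1},Y_{a+1},X_{a+L+2},Y_{a+2},\ldots$ gives the left-hand side of the next inequality. Removing $Z'_a$ at a cost of at most $z$, and then taking the $X$'s first, gives the right-hand side:
\begin{equation}\label{eqchain}
\begin{split}
	M-\sum_i\Delta_i+\sum_i\Gamma_i\ \geq\ {}
	&H\bigl(X(a+L,a+L+M]\bigm|X(0,a+L]\bigr)\\
	&+H\bigl(Y(a,a+M]\bigm|X(0,a+M+L]\bigr)-z.
\end{split}
\end{equation}

Suppose that $M'$ divides $M$ and that $L\geq M'+L'$, with $L'\geq0$. If the interval $[a',a'+M')$ is contained in $[a,a+M)$, then dropping conditions yields
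\[
	\sum_{i=a'}^{a'+M'-1}\Gamma_i\leq H\bigl(Y(a',a'+M']\bigm|X(0,a'+M'+L']\bigr).
\]
Sum (\ref{eqchain}) over $a=0,M,\ldots,n-M$. The $\Gamma_i$ add up to at most $\Phi_n(M',L')$. The first terms on the right add up to
\[
	H(X(0,n+L])-H(X(0,L])\geq n-\kappa.
\]
Using (\ref{eqDelta}) and $\#(S'\cap[0,n))\geq\#(S\cap[0,n))-s-t$, we obtain
\begin{equation}\label{eqdrop}
\begin{split}
	\Phi_n(M,L)\leq\Phi_n(M',L')&-\frac\eta k\,\#\bigl(S\cap[0,n)\bigr)\\
	&+\frac{z+\eta}{M}\,n+\kappa+\frac\eta k(s+t).
\end{split}
\end{equation}

Assume now that $s-t$ is unbounded. Let $\rho>0$ be smaller than the upper density of $S$, put $\sigma=\eta\rho/(3k)$, and fix an integer $J>1/\sigma$. Start with $M_0=1$ and $L_0=0$. For $j=1,\ldots,J$, first choose a predictive pair $(s_j,t_j)$ such that $L_j=s_j-t_j\geq M_{j-1}+L_{j-1}$, and let $z_j$ be the corresponding value of $z$. Then choose a multiple $M_j$ of $M_{j-1}$ with $(z_j+\eta)/M_j\leq\sigma$. Finally, choose a multiple $n$ of $M_J$ with $\#(S\cap[0,n))\geq\rho n$, so large that $\kappa+\eta(s_j+t_j)/k\leq\sigma n$ for all $j$. By (\ref{eqdrop}),
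\[
	\Phi_n(M_j,L_j)\leq\Phi_n(M_{j-1},L_{j-1})-\sigma n\qquad(1\leq j\leq J).
\]
Hence $\Phi_n(M_J,L_J)\leq n-J\sigma n<0$, which is absurd.
\end{proof}

\section{Cassels' problem}

\subsection{Simultaneous approximation}

\begin{proposition}\label{propsim}
Assume that $S(\alpha)$ has positive upper density. Then $(\alpha,\beta)$ is a Cassels pair for almost every $\beta$.
\end{proposition}

\begin{proof}
Only the fractional parts of $\beta,\gamma,\delta$ matter. For $0<\varepsilon<1$ let $\mathcal B$ be the set of $(\beta,\gamma,\delta)\in I^3$ such that
\begin{equation}\label{eqbad}
	|N|\cdot\|N\alpha-\gamma\|\cdot\|N\beta-\delta\|\geq\varepsilon
	\quad\text{whenever }|N|>1/\varepsilon,
\end{equation}
and let $B$ be its projection to the first coordinate. Both sets are compact. Letting $\varepsilon$ run through a sequence tending to $0$, we see that it suffices to prove $\mu(B)=0$. Assume that $\mu(B)>0$.

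For $\beta\in B$ let $(\gamma,\delta)$ be the point of the fibre of $\mathcal B$ for which the sequence $\gamma[1],\delta[1],\gamma[2],\delta[2],\ldots$ is lexicographically least, with respect to some ordering of $\bF_q$. This is a Borel function of $\beta$, since the set of $\beta$ whose fibre contains a point with prescribed initial digits is compact. Equip $B$ with the probability measure $\mu/\mu(B)$ and put
\[
	X_i=\beta[i],\qquad Y_i=h_i(\gamma),\qquad S=S(\alpha).
\]
Each value of $X(0,n]$ has probability at most $q^{-n}/\mu(B)$. So the hypotheses of Proposition \ref{propentropy} hold, with $\kappa=-\log_q\mu(B)$. Choose positive integers $r$ and $k$, and define $\eta>0$, so that
\begin{equation}\label{eqconstants}
	q^{-r}\leq\tfrac12\mu(B),\qquad q^{r-k}<\varepsilon,\qquad
	2\eta=k-\log_q(q^k-1).
\end{equation}
Let $m>r$ be any integer with $q^m>1/\varepsilon$, and put $c=m-r$ and $s=m+c$. We claim that $(s,0)$ is predictive. As $m$ can be arbitrarily large, this will contradict Proposition \ref{propentropy}.

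Let $Z_a\in\bF_q^{c+k}$ consist of the first $c+k$ digits of $\delta-G_a(\gamma)\beta$. Fix $b\in S$ and $a\leq b$, and put
\[
	\mathcal D=\bigl(X(0,b+s],\,Y(a,b],\,Z_a\bigr).
\]
For $i\geq b$ the polynomial $W_i=T^i-G_b(T^i\alpha)$ is monic of degree $i$ by (\ref{eqdegree}), and satisfies $\|W_i\alpha\|\leq q^{-b-1}$. Let $V$ be the span of $W_b,\ldots,W_{b+m-1}$. Call $\beta$ \emph{good} if the map sending $W\in V$ to the first $c$ digits of $W\beta$ is onto $\bF_q^c$. This depends only on $X(0,b+s]$. By Lemma \ref{lemonto} and (\ref{eqconstants}), a point of $B$ is good with probability at least $1/2$.

If $\beta$ is good, there is a $W\in W_{b+m}+V$ such that, with
\[
	N'=G_b(\gamma)-G_a(\gamma)+W,
\]
the first $c$ digits of $N'\beta$ are the first $c$ entries of $Z_a$. Here $N'$ is monic of degree $b+m$, and $G_b(\gamma)-G_a(\gamma)$ is determined by $Y(a,b]$. So the set of such $W$ is determined by $\mathcal D$, and we can choose $W$, and with it $N'$, as a function of $\mathcal D$.

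By (\ref{eqtriangular}) there is exactly one value of $X(b+s,b+s+k]$, again a function of $\mathcal D$, for which the next $k$ digits of $N'\beta$ are the last $k$ entries of $Z_a$. Suppose that this value is taken. Then
\[
	N=N'+G_a(\gamma)=G_b(\gamma)+W
\]
satisfies
\[
	|N|=q^{b+m}>1/\varepsilon,\quad\|N\alpha-\gamma\|\leq q^{-b-1},\quad\|N\beta-\delta\|\leq q^{-c-k-1}.
\]
The product of these is at most $q^{r-k-2}<\varepsilon$, against (\ref{eqbad}).

So, with probability at least $1/2$, the value of $\mathcal D$ excludes one of the $q^k$ values of $X(b+s,b+s+k]$. It follows that
\[
	H\bigl(X(b+s,b+s+k]\bigm|\mathcal D\bigr)\leq\tfrac12k+\tfrac12\log_q(q^k-1)=k-\eta,
\]
which proves the claim.
\end{proof}

\subsection{One linear form}
To remove the hypothesis on $\alpha$ we need the transposed statement.

\begin{proposition}\label{proplin}
Assume that $S(\alpha)$ has positive upper density. Then for almost every $\beta$ the following holds. For all $\gamma\in K_\infty$ and all $\varepsilon>0$ there are $N_1,N_2\in A$ with $|N_2|>1/\varepsilon$ and
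\begin{equation}\label{eqlin}
	\max(|N_1|,|N_2|)\cdot|N_2|\cdot\|N_1\alpha+N_2\beta-\gamma\|<\varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1$. Let $\mathcal B$ be the compact set of $(\beta,\gamma)\in I^2$ for which no such $N_1,N_2$ exist, and assume that its projection $B$ has positive measure. As in the previous proof, choose $\gamma$ as a Borel function of $\beta\in B$, put $X_i=\beta[i]$, $Y_i=h_i(\gamma)$ and $S=S(\alpha)$, and let $r$, $k$ and $\eta$ satisfy (\ref{eqconstants}). Let $m>\max(r,k)$ with $q^m>1/\varepsilon$, and put
\[
	c=m-r,\qquad s=m+c,\qquad t=c+k.
\]
Since $s-t=m-k$ can be arbitrarily large, it is enough to show that $(s,t)$ is predictive. This time we take the $Z_a$ constant.

Fix $b\in S$ with $b\geq s$, fix $a\leq b$, and put $\mathcal D=(X(0,b+s],Y(a,b+t])$. Note that $\mathcal D$ determines the first $b+t$ digits of $R_b(\gamma)$. Let $\lambda(x)\in\bF_q^c$ consist of the digits of $R_b(x)$ in positions $b+1,\ldots,b+c$. These are linear forms in the first $b+c$ digits of $x$. The map $\lambda$ is surjective, because $R_b(x)=x$ if $|x|\leq q^{-b-1}$. Call $\beta$ good if $W\mapsto\lambda(W\beta)$ maps the polynomials of degree less than $m$ onto $\bF_q^c$. Again this is determined by $\mathcal D$, and has probability at least $1/2$ by Lemma \ref{lemonto}.

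If $\beta$ is good, we can choose, as a function of $\mathcal D$, a monic $N_2$ of degree $m$ with $\lambda(N_2\beta)=\lambda(\gamma)$. We have
\[
	R_b(N_2\beta)=\fr{N_2\beta-G_b(N_2\beta)\alpha},
\]
and the polynomial $G_b(N_2\beta)$ is determined by $N_2$ and $X(0,b+m]$. So by (\ref{eqtriangular}) there is exactly one value of $X(b+s,b+s+k]$, a function of $\mathcal D$, for which $R_b(N_2\beta)$ and $R_b(\gamma)$ have the same first $b+c+k$ digits. If this value were taken, then $N_1=G_b(\gamma-N_2\beta)$ would satisfy
\[
	\|N_1\alpha+N_2\beta-\gamma\|=|R_b(\gamma-N_2\beta)|\leq q^{-b-c-k-1}.
\]
Now $\max(|N_1|,|N_2|)\leq q^b$, by (\ref{eqdegree}) and because $m\leq s\leq b$. The left-hand side of (\ref{eqlin}) would then be at most $q^{r-k-1}<\varepsilon$, contrary to the definition of $\mathcal B$. So this value is excluded, and the conditional entropy is at most $k-\eta$ as before.
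\end{proof}

\subsection{Arbitrary irrational series}

\begin{theorem}\label{thmCassels}
Let $\alpha\in K_\infty\setminus K$. Then $(\alpha,\beta)$ is a Cassels pair for almost every $\beta\in K_\infty$.
\end{theorem}

\begin{proof}
We distinguish two cases.

\emph{Case 1.} The differences $b_{j+1}-b_j$ are bounded. Then $S(\alpha)$ has positive upper density, and Proposition \ref{propsim} applies.

\emph{Case 2.} The differences are unbounded. Let $\theta_1\in I$ be any irrational series with bounded partial quotients, and choose $\theta_2\in I$ so that the conclusion of Proposition \ref{proplin} holds for $(\theta_1,\theta_2)$. Fix $\varepsilon>0$. For $(x_1,x_2)=(\theta_1,\theta_2)$ and every $y\in I$, the inequality
\begin{equation}\label{eqopen}
	\max(|N_1|,|N_2|)\cdot|N_2|\cdot\|N_1x_1+N_2x_2-y\|<\varepsilon
\end{equation}
has a solution with $N_2\neq0$. For fixed $N_1,N_2$ it is an open condition on $(x_1,x_2,y)$. Since $I$ is compact, there is an integer $\ell$ with the following property: if $x_1$ and $x_2$ have the same first $\ell$ digits as $\theta_1$ and $\theta_2$ respectively, then for every $y\in K_\infty$ there is a solution of (\ref{eqopen}) with $N_2\neq0$ and $\deg N_1<\ell$.

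Choose an infinite set $\mathcal J$ of indices such that $b_{j+1}\geq b_j+\ell$ for all $j\in\mathcal J$, and $b_{j'}\geq b_{j+1}+\ell$ for all $j<j'$ in $\mathcal J$. The polynomials
\[
	T^iQ_j,\quad T^iQ_{j+1}\qquad(0\leq i<\ell,\ j\in\mathcal J)
\]
have distinct degrees. For $j\in\mathcal J$ consider the event that $Q_j\beta$ and $Q_{j+1}\beta$ have the same first $\ell$ digits as $\theta_1$ and $\theta_2$. These events are therefore independent, and each has probability $q^{-2\ell}$. So for almost every $\beta$ infinitely many of them occur.

Suppose that the event with index $j$ occurs, put $b=b_{j+1}$, and let $\gamma$ and $\delta$ be arbitrary. Solve (\ref{eqopen}) as above, with $x_1=Q_j\beta$, $x_2=Q_{j+1}\beta$ and $y=\delta-G_b(\gamma)\beta$, and put
\[
	N=G_b(\gamma)+N_1Q_j+N_2Q_{j+1}.
\]
The first two terms have degree less than $b$, so $|N|=q^b|N_2|$. Moreover
\begin{align*}
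	\|N\alpha-\gamma\|&\leq q^{-b}\max(|N_1|,|N_2|),\\
	\|N\beta-\delta\|&=\|N_1x_1+N_2x_2-y\|.
\end{align*}
Thus $|N|\geq q^b$ and $|N|\cdot\|N\alpha-\gamma\|\cdot\|N\beta-\delta\|<\varepsilon$. We conclude by letting $j$ grow, and then letting $\varepsilon$ run through a sequence tending to $0$.
\end{proof}

The pairs that are not Cassels pairs form a countable union of compact sets. So by Fubini's theorem almost every pair is a Cassels pair, which answers Question \ref{Qexist}. The same follows for tuples of any length $d\geq2$, since additional factors $\|N\alpha_i-\gamma_i\|$ only make the product smaller.

The hypothesis $\alpha\notin K$ is necessary. If $\alpha=P/Q$, then $\gamma=1/(TQ)$ satisfies $\|N\alpha-\gamma\|\geq|TQ|^{-1}$ for all $N$, and for any $\beta$ one can take the $\delta$ from \cite{BNP} mentioned in the introduction.

\section{Base change}

\subsection{A determinant}
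Let $d\geq1$, and let $u\in A$ have degree $m\geq d+1$. Then $1,T,\ldots,T^{m-1}$ is a basis of $A$ over $\bF_q[u]$, and of $K_\infty$ over $\bF_q((1/u))$. Write $x=\sum_jT^jx^{(j)}$ with $x^{(j)}\in\bF_q((1/u))$. The nonzero terms of this sum have distinct degrees modulo $m$, so
\begin{equation}\label{eqcomponents}
	|x^{(j)}|\leq q^{-j}|x|.
\end{equation}
The following is an inequality of Liouville type. The components $x^{(j)}$ take the place of the derivatives in Kolchin's method \cite{KOL}.

\begin{lemma}\label{lemdet}
Let $\theta_1,\ldots,\theta_d\in\bF_q((1/u))$, and let $v_0,\ldots,v_d\in A$ be such that $D=\det(v_i^{(j)})_{0\leq i,j\leq d}$ is nonzero. Then
\[
	|v_0|\prod_{i=1}^d|v_i-\theta_iv_0|\geq q^{d(d+1)/2}.
\]
\end{lemma}

\begin{proof}
Put $w_0=v_0$ and $w_i=v_i-\theta_iv_0$ for $i\geq1$. Then $w_i^{(j)}=v_i^{(j)}-\theta_iv_0^{(j)}$ for $i\geq1$, and hence $D=\det(w_i^{(j)})$. By (\ref{eqcomponents}) we get
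\[
	|D|\leq q^{-(0+1+\cdots+d)}\,|w_0|\cdots|w_d|.
\]
But $D$ is a nonzero polynomial, so $|D|\geq1$.
\end{proof}

\subsection{Exceptional tuples}
Shifts amount to congruence conditions on the $v_i$, and these can be chosen so that $D$ never vanishes.

\begin{theorem}\label{thmBad}
Let $d\geq1$ and $m\geq d+1$. For $1\leq i\leq d$ let $\alpha_i\in T^{-i}\,\bF_q((T^{-m}))$, and put $\gamma_i=(1-\alpha_i)/T$. Then
\begin{equation}\label{eqmain}
	|N|\prod_{i=1}^d\|N\alpha_i-\gamma_i\|\geq q^{-d-1}
	\quad\text{for all nonzero }N\in A.
\end{equation}
\end{theorem}

\begin{proof}
Take $u=T^m$ and $\theta_i=T^i\alpha_i$. Let $P_i$ be the polynomial part of $N\alpha_i-\gamma_i$, and put
\[
	v_0=1+TN,\qquad v_i=T^i(1+TP_i)\quad(1\leq i\leq d).
\]
Modulo $u$, the entry $v_i^{(j)}$ is the coefficient of $T^j$ in $v_i$. This is $0$ for $j<i$ and $1$ for $j=i$. So $D\equiv1\pmod u$, and Lemma \ref{lemdet} applies. We have $|v_0|=q|N|$ and
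\[
	v_i-\theta_iv_0=-T^{i+1}(N\alpha_i-\gamma_i-P_i),
\]
so $|v_i-\theta_iv_0|=q^{i+1}\|N\alpha_i-\gamma_i\|$. This gives (\ref{eqmain}).
\end{proof}

Any other $u$ of degree $m\geq d+1$ works as well, at the price of a smaller constant; one may for instance take the Artin--Schreier polynomial $u=T^q-T$ if $q>d$. Indeed, for $\theta_i\in\bF_q((1/u))$ the choice $v_0=1+uN$ and $v_i=T^i+uP_i$, with arbitrary $P_i\in A$, again has $D\equiv1\pmod u$. It gives
\[
	|N|\prod_{i=1}^d\Bigl\|N\theta_i-\frac{T^i-\theta_i}{u}\Bigr\|\geq q^{d(d+1)/2-m(d+1)}
	\qquad(N\neq0).
\]

\begin{corollary}\label{cordim}
The tuples $(\alpha_1,\ldots,\alpha_d)$ that are algebraically independent over $K$ and satisfy \textup{(\ref{eqmain})} for some shifts form a set of Hausdorff dimension at least $d/(d+1)$.
\end{corollary}

\begin{proof}
Take $m=d+1$, and let $\nu$ be the Haar probability measure on the compact group $\prod_{i=1}^dT^{-i}\bF_q[[T^{-m}]]$. It is a product of measures without atoms, so the zero set of a nonzero polynomial is $\nu$-null. As $K$ is countable, $\nu$-almost every tuple is algebraically independent. A ball of radius $q^{-n}$ has $\nu$-measure at most $q^{d-dn/m}$, and the claim follows from the mass distribution principle.
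\end{proof}

\begin{corollary}\label{coralg}
Every extension $L\subset K_\infty$ of $K$ of degree $d+1$ has a basis $1,\alpha_1,\ldots,\alpha_d$ that satisfies \textup{(\ref{eqmain})} with $\gamma_i=(1-\alpha_i)/T$.
\end{corollary}

\begin{proof}
Let $p$ be the characteristic. Since $T$ is not a $p$-th power in $K_\infty$, the extension $L/K$ is separable. Let $1,\omega_1,\ldots,\omega_d$ be a basis, and let $m\geq d+1$ be a power of $p$. By separability $1,\omega_1^m,\ldots,\omega_d^m$ is again a basis. As $\omega_i^m\in\bF_q((T^{-m}))$, we can take $\alpha_i=T^{-i}\omega_i^m$.
\end{proof}

For $d=2$ the two corollaries answer both parts of Question \ref{Qcubic} in the negative. We finally show that the constant in (\ref{eqmain}) is optimal among all shifts that are truly inhomogeneous.

\begin{proposition}\label{propsharp}
Let $\alpha_1,\ldots,\alpha_d,\gamma_1,\ldots,\gamma_d\in K_\infty$, with $\alpha_1\notin K$ and $\gamma_1\notin A\alpha_1+A$. Then
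\[
	\liminf_{|N|\to\infty}\ |N|\prod_{i=1}^d\|N\alpha_i-\gamma_i\|\leq q^{-d-1}.
\]
\end{proposition}

\begin{proof}
Use the expansion attached to $\alpha_1$. For $b\in S(\alpha_1)$ the polynomial $N=G_b(\gamma_1)$ has $|N|\leq q^{b-1}$ and $\|N\alpha_1-\gamma_1\|\leq q^{-b-1}$. Each of the other $d-1$ factors is at most $q^{-1}$. No $N$ arises from infinitely many $b$, since $\gamma_1\notin N\alpha_1+A$.
\end{proof}

If $\alpha_1\notin K$, then $(1-\alpha_1)/T\notin A\alpha_1+A$. So in this case the lower limit of the product in Theorem \ref{thmBad} is exactly $q^{-d-1}$.

\subsection{An example}
Let $q=3$ and $\theta=\sum_{j\geq1}T^{-3^j}$. Then $\theta^3-\theta=-T^{-3}$, and $\theta\notin K$ because its digits are not eventually periodic. So $K(\theta)/K$ is cyclic of degree $3$. The conjugates $\theta$, $\theta+1$ and $\theta+2$ lie in $K_\infty$, so $\infty$ splits completely. Theorem \ref{thmBad}, with $d=2$ and $m=3$, applies to $\alpha=\theta/T$ and $\beta=\theta^2/T^2$, and gives (\ref{eqexample}). Equality holds for $N=T^3$, where the three factors are $3^3$, $3^{-5}$ and $3^{-1}$.

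\section{Remaining questions}

Theorem \ref{thmCassels} does not produce an explicit Cassels pair, and we do not know whether an algebraic one exists. By Corollary \ref{coralg}, no condition on the cubic field $K(\alpha,\beta)$ alone can be sufficient. We also do not know the exact Hausdorff dimension of the set of linearly independent pairs that are not Cassels pairs.

Theorem \ref{thmBad} has no bearing on the homogeneous Littlewood problem over $\bF_q$. Without shifts the vector $(v_0,v_1,v_2)$ ranges over all of $A^3$, and $D$ vanishes whenever its entries are linearly dependent over $\bF_q(u)$.

\end{document}
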